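\documentclass[12pt]{amsart}
\usepackage{amsfonts}

\title[Circle-valued Morse functions]
{Components of the space of circle-valued Morse functions on surfaces via linear interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{claim}[subsubsection]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}

\newcommand{\RRR}{{\mathbb R}}
\newcommand{\ZZZ}{{\mathbb Z}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\const}{\mathrm{const}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
We give a short proof of Maksymenko's classification of the path-components of the space of circle-valued Morse functions on a compact surface. The two functions to be joined are made into solutions of linear elliptic equations, and the equations are joined by a segment. The real-valued classification of Matveev and Sharko is not used, and follows from the same argument.
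\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected smooth surface, possibly non-orientable and possibly with boundary, and let $P$ be $\RRR$ or $S^1=\RRR/\ZZZ$ with the usual orientation. This note concerns the path-components of the space $\MM(M,P)$ of Morse maps $M\to P$ with the $C^\infty$ topology.

For $P=\RRR$ they were found by S.~V.~Matveev (see E.~Kudryavtseva~\cite{Kudr}), using moves on spines, and by V.~V.~Sharko~\cite{Sharko}, using chord diagrams and Nielsen transformations. S.~Maksymenko~\cite{Maks99} deduced the case $P=S^1$ from a relative form of their theorem. He cuts the surface along level curves, redistributes critical points among the pieces, and argues by induction on the number of intersections of two level sets. His second proof~\cite{Maks05}, which for $P=S^1$ treats orientable surfaces, uses canonical Reeb graphs and generators of the mapping class and Torelli groups. Here we obtain all cases at once, with none of these tools.

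A smooth map $f:M\to P$ is called \emph{Morse} if it is locally constant on $\partial M$ and its critical points are non-degenerate and lie in $\Int M$. Write $c_i(f)$ for the number of those of index $i$. For a component $V$ of $\partial M$, let $\eps_f(V)=\pm1$ be the sign of the outward derivative of $f$ along $V$. The \emph{critical type} of $f$ is
\[
K(f)=\bigl(c_0(f),\ c_1(f),\ c_2(f),\ \eps_f\bigr).
\]
A \emph{$\Sigma$-homotopy} is a path in $\MM(M,P)$.

\begin{theorem}[Maksymenko for $P=S^1$; Matveev, Sharko for $P=\RRR$]\label{th:Main}
Morse maps $f,g:M\to P$ can be joined by a $\Sigma$-homotopy exactly when they are homotopic and $K(f)=K(g)$.
\end{theorem}

The idea is as follows. Turn the extrema and the boundary circles into logarithmic poles. Then each of the two maps solves an elliptic equation without a zero order term. Interpolating the equations linearly and solving them gives a path of maps whose Hessians at critical points have zero trace. A traceless symmetric $2\times2$ matrix is degenerate only if it is zero, and a generic path avoids this. Apart from elementary differential topology, we need only three classical facts on linear elliptic equations, stated in \S\ref{ss:elliptic}.

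Several ingredients have precedents. Fitting an elliptic equation to a given closed $1$-form goes back to Calabi~\cite{Calabi}. Floater and Gotsman~\cite{FG} deform plane tilings by interpolating the linear systems that they solve. Logarithmic poles at extrema occur in Kudryavtseva's comparison of Morse functions with meromorphic differentials~\cite{Kudr21}. The perturbation in Section~\ref{sect:generic} is a one-parameter variant of the proof that generic harmonic $1$-forms are Morse, see \cite[Lemma~5.1]{LMP} and~\cite{Honda}.

\section{Preliminaries}

Derivatives of a map to $P$ are those of its local real lifts, and a real function can be added to such a map. Put $I=[0,1]$. A family of functions $\phi_t$, $t\in I$, is \emph{smooth} if $\phi_t(z)$ is smooth in $(t,z)$. In a chart $(x,y)$ we write $r=\sqrt{x^2+y^2}$.

\subsection{Matching critical points and collars}

\begin{lemma}\label{lm:match}
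If $K(f)=K(g)$, then $g$ is $\Sigma$-homotopic to a map which has the same critical points as $f$, and the same differential as $f$ near these points and near $\partial M$.
\end{lemma}

\begin{proof}
For an isotopy $h_t$ of $M$ starting at the identity, $g\circ h_t$ is a $\Sigma$-homotopy. We use two such isotopies.

The gradient lines of $f$ give a collar $\alpha:\partial M\times[0,\eta]\to M$ with $f\alpha(z,s)=f(z)-\eps_f s$. Let $\beta$ be such a collar for $g$. By uniqueness of collars \cite[\S13]{BJ}, after decreasing $\eta$ there is an isotopy with $h_1\alpha=\beta$. Since $\eps_f=\eps_g$, replacing $g$ by $g\circ h_1$ gives $dg=df$ near $\partial M$.

Now pair the critical points of $f$ with those of $g$, respecting indices. The Morse lemma gives embeddings $\alpha_i,\beta_i$ of a small disc, centred at the points of the $i$-th pair, such that up to additive constants $f\alpha_i$ and $g\beta_i$ are the same form $\pm r^2$ or $x^2-y^2$. These forms are even in $y$, so for oriented $M$ we may take all the embeddings to preserve orientation. The disc theorem \cite[Ch.~8, \S3]{Hirsch}, applied to each disc in the complement of those already matched, gives an isotopy supported in $\Int M$ with $h_1\alpha_i=\beta_i$ for all $i$. Then $g\circ h_1$ is the required map.
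\end{proof}

\subsection{Elliptic operators}\label{ss:elliptic}
Let $S$ be a closed connected Riemannian surface and $\Delta=\Div\nabla$. Integrals are taken with respect to area, so no orientation is needed. By an \emph{operator} we always mean
\[
L=b\Delta+X,
\]
where $b>0$ is a smooth function and $X$ is a smooth vector field on $S$. We use the following facts.

\begin{enumerate}
\item[(E1)] \emph{Strong maximum principle} \cite[Theorem~3.5]{GT}. If a smooth function $\phi\ge0$ satisfies $L\phi\le c\phi$ for a constant $c\ge0$ and vanishes somewhere, then $\phi\equiv0$.

\item[(E2)] \emph{Fredholm alternative} \cite[Appendix]{Besse}. For $k\ge0$ the map of Sobolev spaces $L:W^{k+2,4}(S)\to W^{k,4}(S)$ is Fredholm. The kernels of $L$ and of its formal adjoint $L^*$ consist of smooth functions, and the image of $L$ is the annihilator of $\ker L^*$. The index is zero, since $b^{-1}L$ is a compact perturbation of $\Delta$.

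\item[(E3)] \emph{Hartman--Wintner theorem} (\cite{HW}, see also \cite[p.~231]{Al}). A non-constant smooth solution of $L\phi=0$ on an open coordinate disc has only isolated critical points.
\end{enumerate}

Let $B^k\subset W^{k,4}(S)$ and $B^\infty\subset C^\infty(S)$ be the subspaces of functions with zero integral. By Sobolev's theorem, $B^{k+1}$ embeds continuously in $C^k(S)$.

\begin{defn}
An operator $L$ is \emph{balanced} if $\int_S L\phi=0$ for all $\phi\in C^\infty(S)$.
\end{defn}

Balanced operators form a convex set. Part (1) below is the standard existence of an invariant density for a diffusion; we include its proof.

\begin{lemma}\label{lm:balanced}
{\rm(1)} For every operator $L$ there is a smooth function $m>0$ such that $mL$ is balanced.

{\rm(2)} Let $L_0,L_1$ be balanced and $L_t=(1-t)L_0+tL_1$, $t\in I$. Then $L_t:B^{k+2}\to B^k$ is an isomorphism for all $k\ge0$, and for $\sigma\in B^\infty$ the family $L_t^{-1}\sigma$ is smooth.
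\end{lemma}

\begin{proof}
Applying (E1) to $\phi-\min\phi$, we see that the kernel of any operator consists of the constants. By (E2) its image has codimension one.

(1) We may assume that $b=1$. Let $m$ span $\ker L^*$, so that the image of $L$ is $\{\sigma:\int m\sigma=0\}$. If $m$ took both signs, this image would contain a smooth positive function $L\phi$. But $L\phi\le0$ at a maximum of $\phi$. So we may take $m\ge0$. The equation $L^*m=0$ reads $(\Delta-X)m=(\Div X)m$, and (E1) with $c=\max|\Div X|$ gives $m>0$.

(2) The image of $L_t$ lies in $B^k$ and has codimension one in $W^{k,4}(S)$, so it equals $B^k$. As $B^{k+2}$ is a complement to the constants, we get the isomorphism. Inversion of isomorphisms between Banach spaces is smooth. Hence $t\mapsto L_t^{-1}\sigma$ is a smooth path in every $B^k$, and so in every $C^k(S)$.
\end{proof}

\section{Proof of Theorem~\ref{th:Main}}

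The homotopy class is constant along a $\Sigma$-homotopy. So is the critical type, by the implicit function theorem and compactness of $M$.

Conversely, let $f$ and $g$ be homotopic with $K(f)=K(g)$. Replace $g$ by the map given by Lemma~\ref{lm:match}. Being null-homotopic, $g-f$ lifts to $\RRR$. Thus
\[
g=f+u,
\]
where $u:M\to\RRR$ is smooth, and locally constant near $\partial M$ and near the common critical points of $f$ and $g$.

\subsection{Caps and poles}
Each component $V$ of $\partial M$ has a collar $V\times[0,\eta]$ on which $f=f(V)-\eps_f(V)s$ and $u$ is constant. Identify it with a plane annulus by putting $r^2=1+s$, and glue in the \emph{cap} $\{r\le1\}$. Extend $f$ over the cap as $\const-\eps_f(V)r^2$, and $u$ as a constant.

We get a closed surface $S\supset M$ on which $f$ and $g=f+u$ are Morse and have the same critical points. These points $p$ are the centres of disjoint coordinate discs $D_p$ on which $u$ is constant and $f-f(p)$ is $\pm r^2$ or $x^2-y^2$. For the centre of a cap we take $D_p$ to be the cap together with its collar. Fix a metric on $S$ which is Euclidean in all these discs. Adding a constant to $g$ does not change its $\Sigma$-homotopy class, so we may assume that $\int_S u=0$.

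Let $E\subset S$ be the set of local extrema of $f$; it may be empty. Fix $\rho>0$ smaller than the radii of all $D_p$. A \emph{profile} is a smooth function $\lambda:(0,\infty)\to\RRR$ with $\lambda'>0$ and $\lambda(r)=r^2$ for $r\ge\rho$. Define
\[
f^\lambda:S\setminus E\to P
\]
by replacing $f(p)\pm r^2$ with $f(p)\pm\lambda(r)$ in $D_p$ for each $p\in E$. The same operation on $g$ gives $g^\lambda=f^\lambda+u$. The critical points of both maps are just the saddles of $f$.

Choose a profile $\ell$ equal to $\log r$ for small $r$, and put $F=f^\ell$. The next two propositions are proved in Sections~\ref{sect:path} and~\ref{sect:generic}. The second is obtained by perturbing the family given by the first.

\begin{prop}\label{pr:path}
There are a segment $L_t=(1-t)L_0+tL_1$ of balanced operators and a smooth family $v_t:S\to\RRR$ such that $v_0=0$, $v_1=u$, and $L_t(F+v_t)=0$ on $S\setminus E$.
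\end{prop}

\begin{prop}\label{pr:generic}
There is a smooth family $w_t:S\to\RRR$ such that $w_0=0$, $w_1=u$, and for each $t$ all critical points of $F+w_t$ on $S\setminus E$ are non-degenerate.
\end{prop}

To deduce the theorem we remove the poles and then the caps.

\subsection{Removing the poles}
Let $\chi:\RRR\to I$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For small $\delta>0$ change $w_t$, in the disc $r\le2\delta$ about each $p\in E$, to
\[
\widetilde w_t=w_t-\chi(r/\delta)\bigl(w_t-w_t(p)\bigr).
\]
In this disc $w_t-w_t(p)=O(\delta)$, so $|d\widetilde w_t|$ is bounded independently of $t$ and $\delta$, whereas $|dF|=1/r\ge1/(2\delta)$. Hence we can fix $\delta$ so small that $F+\widetilde w_t$ has no critical points with $0<r\le2\delta$. We still have $\widetilde w_0=0$ and $\widetilde w_1=u$, and now each $\widetilde w_t$ is constant on each disc $r\le\delta$.

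Choose a profile $\kappa$ equal to $\ell$ for $r\ge\delta$ and to $r^2+\const$ near $0$. Each $\kappa_t=(1-t)r^2+t\kappa$ is a profile equal to $r^2+\const$ near $0$, so $f^{\kappa_t}$ and $g^{\kappa_t}$ extend to Morse maps on $S$. The three paths
\[
f^{\kappa_t},\qquad f^\kappa+\widetilde w_t,\qquad g^{\kappa_{1-t}}
\]
together form a $\Sigma$-homotopy $f_t$ from $f$ to $g$ on $S$. On the disc $r\le\delta$ about $p\in E$, every $f_t$ depends only on $r$ and has no critical point other than $p$.

\subsection{Removing the caps}
Let $\psi_t$ be an isotopy of $S$ with $\psi_0=\mathrm{id}$ which is supported in the discs $D_p$ containing caps, takes circles $r=\const$ to such circles, and shrinks each cap onto the disc $r\le\delta$. The maps
\[
f\circ\psi_t,\qquad f_t\circ\psi_1,\qquad g\circ\psi_{1-t}
\]
are Morse on $S$. On each component of $\partial M$ they are constant and have no critical points. Their restrictions to $M$ therefore form a $\Sigma$-homotopy from $f$ to $g$.
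\qed

\section{Proof of Proposition~\ref{pr:path}}\label{sect:path}

Since $\log r$ and $x^2-y^2$ are harmonic, $\Delta F$ vanishes near $E$ and near the zeros of $\nabla F$. So the vector field
\[
X=-\frac{\Delta F}{|\nabla F|^2}\,\nabla F
\]
extends by zero to a smooth field on $S$, and $(\Delta+X)F=0$. Lemma~\ref{lm:balanced}(1) gives a balanced operator $L_0=m(\Delta+X)$ with $L_0F=0$. The same construction for $g^\ell=F+u$ gives a balanced operator $L_1$ with $L_1(F+u)=0$.

Both $u$ and $L_1u$ lie in $B^\infty$. By Lemma~\ref{lm:balanced}(2),
\[
v_t=t\,L_t^{-1}L_1u
\]
is a smooth family with $v_0=0$ and $v_1=u$. Finally,
\[
L_t(F+v_t)=(1-t)L_0F+tL_1F+tL_1u=0,
\]
as required.
\qed

\section{Proof of Proposition~\ref{pr:generic}}\label{sect:generic}

Put $F_t=F+v_t$. Let $Z\subset I\times(S\setminus E)$ be the set of pairs $(t,z)$ such that $z$ is a degenerate critical point of $F_t$. It is the zero set of the continuous function
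\[
q=|dF_t|+|\det\Hess F_t|.
\]
Near $E$ we have $|dF_t|\to\infty$ uniformly in $t$. Hence $Z$ is compact, and $q$ is bounded away from zero outside any neighbourhood of $Z$. Since $F_0=f^\ell$ and $F_1=g^\ell$, the set $Z$ has no points with $t=0$ or $t=1$.

Each slice $Z_t=\{z:(t,z)\in Z\}$ is finite. Indeed, the set of non-isolated critical points of $F_t$ is closed in the connected surface $S\setminus E$, and it is open by (E3). So it is empty unless $F_t$ is constant. If $E\ne\emptyset$, the poles prevent $F_t$ from being constant. If $E=\emptyset$ and $F_t$ were constant, then $f=\const-v_t$ would have a local extremum on $S$, a contradiction.

Call a smooth family $\phi_t:S\to\RRR$ \emph{admissible} if $\phi_0=\phi_1=0$ and $L_t\phi_t=0$ in a neighbourhood of $Z$ in $I\times S$.

\begin{claim}
For every $(\tau,z)\in Z$ and $\xi\in T_z^*S$ there is an admissible family with $d\phi_\tau(z)=\xi$.
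\end{claim}

\begin{proof}
Let $A\subset B^\infty$ consist of the functions vanishing near $Z_\tau$. It is dense in $B^0$: smooth functions vanishing near a finite set are dense in $L^4(S)$, and a small integral can be cancelled by a small multiple of a fixed bump function supported off $Z_\tau$. Since $L_\tau^{-1}$ is an isomorphism of $B^0$ onto $B^2\subset C^1(S)$, the linear map
\[
B^0\to T^*_zS,\qquad \sigma\mapsto d(L_\tau^{-1}\sigma)(z),
\]
is continuous and onto. The image of $A$ is thus a dense linear subspace of the plane $T_z^*S$, that is, the whole plane. Choose $\sigma\in A$ with image $\xi$.

As $Z$ is compact, there is a closed interval $J\subset(0,1)$ centred at $\tau$ such that $J\times\supp\sigma$ misses $Z$. Take $\phi_t=\theta(t)L_t^{-1}\sigma$, where $\theta$ is smooth, supported in $J$, and $\theta(\tau)=1$. Then $L_t\phi_t=\theta(t)\sigma$ vanishes near $Z$.
\end{proof}

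By the claim and compactness, there are admissible families $\phi^1,\dots,\phi^n$ and an open neighbourhood $U\subset(0,1)\times(S\setminus E)$ of $Z$ such that at each $(t,z)\in U$ the covectors $d\phi^j_t(z)$ span $T_z^*S$ and all $L_t\phi^j_t$ vanish. For $a\in\RRR^n$ put
\[
F^a_t=F_t+\sum_j a_j\phi^j_t.
\]
Then $L_tF^a_t=0$ on $U$. The $\phi^j$ are smooth on the compact set $I\times S$. So the lower bounds on $q$ outside $U$ and on $|dF_t|$ near $E$ show that, for small $a$, the family $F^a_t$ has no degenerate critical points outside $U$.

By the spanning property, the map
\[
U\times\RRR^n\to T^*S,\qquad (t,z,a)\mapsto dF_t^a(z),
\]
is transverse to the zero section. By the parametric transversality theorem \cite[Ch.~3, Theorem~2.7]{Hirsch}, there is an arbitrarily small $a$ for which its restriction to $U\times\{a\}$ is transverse as well. Fix such an $a$.

Let $(t,z)\in U$ with $dF^a_t(z)=0$, and let $H$ be the Hessian of $F_t^a$ at $z$ in an orthonormal basis. Transversality says that the $2\times3$ matrix
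\[
\bigl(\ \partial_t\,dF^a_t(z)\ \big|\ H\ \bigr)
\]
has rank $2$, so $H\ne0$. At a critical point the equation $L_tF^a_t=0$ reduces to $\operatorname{tr}H=0$. The eigenvalues of the symmetric matrix $H$ are therefore $\mu$ and $-\mu$ with $\mu\ne0$, and $z$ is non-degenerate.

Thus $w_t=v_t+\sum_j a_j\phi_t^j$ has the required properties. This proves Proposition~\ref{pr:generic}, and with it Theorem~\ref{th:Main}.
\qed

\end{document}
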